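\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic tori by projection from a point]{Algebraic tori in quartic complements by projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\subset\pp^3$ be a quartic surface such that $(\pp^3,B)$ is log Calabi--Yau of coregularity zero. Alves da Silva, Figueroa, and Moraga proved that this pair is of cluster type when the nodal locus of $B$ spans $\pp^3$. We give a short, elementary proof of their theorem. We project from a single point and read off a torus $\gm^3\subseteq\pp^3\setminus B$ from the equation of $B$. Neither the minimal model program nor a classification of quartic surfaces is needed.
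\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Projection from a singular point is one of the oldest tools in the study of quartic surfaces. From a triple point it makes an irreducible quartic birational to a plane, and from a double point it gives a double plane branched along a sextic. Rational quartics were studied by Noether~\cite{Noe89}, the classical theory is collected in Jessop's book~\cite{Jes16}, and the non-normal quartics were classified by Urabe~\cite{Ura86}. Building on such classifications, Ducat~\cite{Duc24} showed that every log Calabi--Yau pair $(\pp^3,B)$ of index one and coregularity zero is crepant birational to a toric pair.

Being of \emph{cluster type} is a stronger property (see Definition~\ref{def:ct}). For the pairs above, it amounts to the existence of an open torus $\gm^3\subseteq\pp^3\setminus B$, by the work of Corti~\cite{Cor25} and of Enwright, Figueroa, and Moraga~\cite{EFM24}. The purpose of this article is to give a simple proof of the following result of Alves da Silva, Figueroa, and Moraga~\cite[Theorem~1.1]{AFM24}.

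\begin{theorem}\label{thm:main}
Let $B\subset\pp^3$ be a non-normal surface for which $(\pp^3,B)$ is log Calabi--Yau, of index one and coregularity zero. If no plane contains the nodal locus of $B$, then $\pp^3\setminus B$ contains an open subset isomorphic to $\gm^3$, and $(\pp^3,B)$ is of cluster type.
\end{theorem}

The proof in~\cite{AFM24} treats reducible and irreducible quartics separately and sorts the latter by Urabe's classification. It then uses minimal model programs, the canonical bundle formula, and results on pairs of small complexity. More recently, Moraga and Oda~\cite{MO26} classified all cluster type boundaries on $\pp^3$, and Theorem~\ref{thm:main} is contained in their classification. For irreducible quartics without triple points, they list the possible nodal loci and decide the question family by family~\cite[Theorems~1.4 and~1.7]{MO26}. For reducible quartics and for triple points, they rely on earlier work, chiefly~\cite{AFM24}. Their article is the closest to this one: they construct their tori explicitly, from a general lemma on torus charts in affine threefolds, and our Lemma~\ref{lem:chart} plays the same role. They also use double planes to study normal quartics.

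Our observation is that one never needs to know what the nodal locus is, nor whether $B$ is irreducible. Choose a point $p$ that is a log canonical center; this is the only use of the coregularity. If $p$ is a triple point, then the equation of $B$ is linear in one variable and the torus is easy to find. Otherwise, the tangent cone at $p$ is a double plane. Away from that plane, we complete the square and write the equation as
\[
w^2-g(x,y)^2c(x,y),
\]
where $\{w=g=0\}$ is the nodal locus. A degree count, together with the substitution $w=gv$, reduces the problem to the complement of two quadrics in $\af^3$ of a very special shape. The whole argument is given below, and no result of the articles above is used in it. We do not reprove the results of~\cite{AFM24,MO26} asserting that certain pairs are not of cluster type.

Section~\ref{sec:prelim} collects the facts we need about the volume form of $(\pp^3,B)$. In Section~\ref{sec:criteria}, we give two criteria for the existence of a torus. Triple points are treated in Section~\ref{sec:triple} and double points in Section~\ref{sec:double}, which ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains two examples and a question.

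\section{Preliminaries}\label{sec:prelim}

The ground field is $\cc$, and our terminology for pairs follows~\cite{KM98}. In this section, we fix notation and prove two standard lemmas.

\begin{notation}\label{not:setup}
Throughout, $(\pp^3,B)$ is a log Calabi--Yau pair of index one. In other words, $B=\{F=0\}$ is a reduced quartic surface and $(\pp^3,B)$ is log canonical. We set $U:=\pp^3\setminus B$. The \emph{nodal locus} $N$ is the union of the curves along which $B$ is singular. For a polynomial $P$ on an affine space, $D(P)$ denotes the open set $\{P\neq0\}$.

Let $\Omega$ be a rational $3$-form on $\pp^3$ with divisor $-B$. The discrepancy of a prime divisor $E$ on a birational model of $\pp^3$ is the order of $\Omega$ along $E$. Thus, log canonicity says that \emph{$\Omega$ has at most a simple pole along every such $E$}. The \emph{log canonical centers} are the images in $\pp^3$ of the divisors along which $\Omega$ does have a pole. Blowing up a point of multiplicity $m$ on $B$ gives discrepancy $2-m$, so $B$ has multiplicity at most three everywhere.
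\end{notation}

\subsection{Cluster type pairs}
We write $\Sigma^3\subset\pp^3$ for the union of the coordinate planes. The form $\Omega_0:=d\log u_1\wedge d\log u_2\wedge d\log u_3$ on $\gm^3=\pp^3\setminus\Sigma^3$ has divisor $-\Sigma^3$.

\begin{definition}\label{def:ct}
The pair $(\pp^3,B)$ is of \emph{cluster type} if there is a crepant birational map $(\pp^3,\Sigma^3)\dashrightarrow(\pp^3,B)$ whose exceptional locus meets $\gm^3$ in codimension at least two.
\end{definition}

By a \emph{torus} in $U$ we mean an open subset isomorphic to $\gm^3$. By a \emph{cylinder} we mean one isomorphic to $\af^1\times S$, with $S\subseteq\af^2$ open and non-empty. Part (1) below is the usual obstruction from the logarithmic Kodaira dimension. Part (2) is a special case of~\cite[Theorem~16.2.3]{Cor25} and~\cite[Theorem~1.3]{EFM24}.

\begin{lemma}\label{lem:volume}
The following statements hold:
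\begin{enumerate}
\item $U$ contains no cylinder, and
\item if $U$ contains a torus, then $(\pp^3,B)$ is of cluster type.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Omega$ has neither zeros nor poles on $U$. On a cylinder $\af^1_s\times S$, with coordinates $a,b$ on $S$, it is therefore a unit times $ds\wedge da\wedge db$. A unit does not depend on $s$, so $\Omega$ has a double pole along $\{\infty\}\times S\subset\pp^1\times S$. This is impossible.

On a torus the units are monomials, so $\Omega=\lambda u_1^{a_1}u_2^{a_2}u_3^{a_3}\,\Omega_0$ with $\lambda\in\cc^*$. This form has orders $a_i-1$ and $-a_i-1$ along the divisors $\{u_i=0\}$ and $\{u_i=\infty\}$ of $(\pp^1)^3$. Hence, every $a_i$ is zero and $\Omega=\lambda\Omega_0$. The inclusion of the torus thus defines a crepant birational map $(\pp^3,\Sigma^3)\dashrightarrow(\pp^3,B)$ that is an open embedding on $\gm^3$.
\end{proof}

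\subsection{Zero-dimensional log canonical centers}
The pair $(\pp^3,B)$ has \emph{coregularity zero} if a dlt modification has a zero-dimensional log canonical center. The image of that point is then a log canonical center of $(\pp^3,B)$. We describe $F$ at such a point, following the first steps of the classification of Du Val singularities (cf.~\cite[Section~4.2]{KM98}).

We use the Morse lemma with parameters. Let $G(\xi,\eta)$ be a holomorphic germ in one variable $\xi$ and parameters $\eta$, such that $G(\xi,0)$ vanishes to order exactly two. Let $\xi_0(\eta)$ solve $\partial_\xi G=0$. Then $G-G(\xi_0(\eta),\eta)$ is a unit times $(\xi-\xi_0)^2$. Taking a square root, we get coordinates $\xi',\eta$ in which $G=\xi'^{\,2}+G(\xi_0(\eta),\eta)$.

\begin{lemma}\label{lem:point}
Let $p\in\pp^3$ be a point that is a log canonical center of $(\pp^3,B)$. Then either $p$ is a triple point of $B$, or there are homogeneous coordinates $[t:x:y:z]$ with $p=[1:0:0:0]$ and
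\begin{equation}\label{eq:normal}
F=t^2z^2+2t\,f(x,y,z)+h(x,y,z),\qquad f(x,y,0)\in\{0,y^3\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a divisor with center $p$ along which $\Omega$ has a simple pole, and let $\nu$ be the order of vanishing along $E$. In particular, $p\in B$. Let $G$ be a local equation of $B$ in analytic coordinates $x_1,x_2,x_3$ centered at $p$, so that every $\nu(x_i)$ is positive. We have
\[
\frac{dG}{G}\wedge\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3}
=\frac{\partial_1G}{x_2x_3}\cdot\frac{dx_1\wedge dx_2\wedge dx_3}{G}.
\]
The left side is a wedge of logarithmic differentials, so it has at most a simple pole along $E$. The last factor on the right is $\Omega$ up to a unit. Hence,
\[
\nu(\partial_1G)\geq\nu(x_2)+\nu(x_3),
\quad\text{and likewise}\quad
\nu(\partial_2G)\geq\nu(x_1)+\nu(x_3).
\]
This excludes $G=x_1$, so $B$ is singular at $p$. It also excludes
\begin{equation}\label{eq:AD}
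G=x_1^2+x_3^e\,x_2^2+k(x_3),\qquad e\in\{0,1\},
\end{equation}
for any germ $k$, since the two inequalities would give $\nu(x_1)>\nu(x_2)\geq\nu(x_1)$.

Assume that $p=[1:0:0:0]$ is a double point. If the quadratic part of $F(1,x,y,z)$ had rank at least two, then two applications of the Morse lemma would give~\eqref{eq:AD} with $e=0$. So we may write $F=t^2z^2+2tf+h$. The Morse lemma in the variable $z$ gives
\[
F(1,x,y,z)=x_1^2+\gamma(x,y),\qquad \gamma=2f(x,y,0)+(\text{terms of order}\geq4).
\]
Suppose that the binary cubic $f(x,y,0)$ has a simple linear factor. The initial form of an irreducible plane curve germ is a power of a linear form, so this factor is the initial form of a factor $x_3$ of $\gamma$. Thus $\gamma=x_3\gamma'$, where the restriction of $\gamma'$ to the smooth curve $\{x_3=0\}$ vanishes to order exactly two. The Morse lemma for $\gamma'$, with parameter $x_3$, gives~\eqref{eq:AD} with $e=1$, a contradiction. Therefore $f(x,y,0)$ is either zero or the cube of a linear form, which we take to be $y$.
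\end{proof}

\section{Criteria using affine charts}\label{sec:criteria}

In this section, we find tori in two kinds of open subsets of $U$. Every degenerate case produces a cylinder, and so it is ruled out by Lemma~\ref{lem:volume}(1).

\begin{lemma}\label{lem:chart}
Let $Q=s\,\ell(u,r)+m(u,r)$ be a non-zero polynomial with $\deg\ell\leq1$. If $D(uQ)\subset\af^3_{u,r,s}$ is isomorphic to an open subset of $U$, then $U$ contains a torus.
\end{lemma}

\begin{proof}
If $\ell=0$, then $D(uQ)$ is a cylinder in the direction $s$. So $\ell\neq0$. On $D(\ell)$ we may use $Q$ as a coordinate in place of $s$, which gives
\[
D(u\ell Q)\simeq\{(u,r)\in\af^2\mid u\ell\neq0\}\times\gm.
\]
If $\ell$ does not involve $r$, then this is a cylinder in the direction $r$. Hence, $u$ and $\ell$ are affine coordinates on $\af^2$, and $D(u\ell Q)$ is a torus with coordinates $u,\ell,Q$.
\end{proof}

\begin{lemma}\label{lem:quadrics}
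Let $P$ and $Q$ be non-zero polynomials of degree at most two on $\af^3$, such that $D(PQ)$ is isomorphic to an open subset of $U$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $P$ has degree one, or
\item one of the three variables appears in no quadratic term of $P$ or of $Q$.
\end{enumerate}
Then $U$ contains a torus.
\end{lemma}

\begin{proof}
Under (1), choose affine coordinates $u,r,s$ with $u=P$. A binary quadratic form has a non-trivial zero, so after a linear change of $r,s$ the monomial $s^2$ does not appear in $Q$. Then Lemma~\ref{lem:chart} applies.

Under (2), call that variable $\xi$. Write $P=\alpha\xi+P_0$ and $Q=\beta\xi+Q_0$, where $\alpha,\beta\in\cc$ and $P_0,Q_0$ do not involve $\xi$. If $\alpha=\beta=0$, then $D(PQ)$ is a cylinder. By symmetry, we may assume that $\alpha\neq0$, and use $P$ as a coordinate on $\af^3$ in place of $\xi$. In the new coordinates, $Q=\frac{\beta}{\alpha}(P-P_0)+Q_0$ still has degree at most two, so (1) holds.
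\end{proof}

\section{Quartic surfaces with a triple point}\label{sec:triple}

In this section, we project from a triple point. The same projection is used in~\cite[Proposition~5.2]{AFM24}; here we carry it out in coordinates.

\begin{proposition}\label{prop:triple}
Assume that $B$ has a triple point and that no plane contains $N$. Then $U$ contains a torus.
\end{proposition}

\begin{proof}
Place the triple point at $[1:0:0:0]$, so that $F=t\,f(x,y,z)+h(x,y,z)$ with $f$ a non-zero cubic form.

Suppose that the plane cubic defined by $f$ is smooth, hence irreducible. If $f$ divides $h$, then $B$ is the union of a plane and a cone that is smooth away from its vertex, so $N$ lies in that plane. If $f$ does not divide $h$, then $N$ is empty. Indeed, any other singular point of $B$ satisfies $f=h=0$, which leaves finitely many choices of $[x:y:z]$, and then $t\nabla f+\nabla h=0$ determines $t$. Both conclusions contradict the hypothesis.

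So the cubic has a singular point, which we place at $[x:y:z]=[1:0:0]$. Then $f=x\,a(y,z)+b(y,z)$ with $a$ a quadratic form. After a linear change of $y,z$, we may assume that $z$ divides $a$. On the chart $z=1$, we get $f=x\,\ell(y)+m(y)$ with $\deg\ell\leq1$. On $D(f)$ we may use $u:=F$ as a coordinate in place of $t$. Hence,
\[
U\supseteq D(fF)\simeq D(uf)\subset\af^3_{u,y,x},
\]
and Lemma~\ref{lem:chart} applies.
\end{proof}

\section{Quartic surfaces with a double point}\label{sec:double}

In this section, we treat the second alternative of Lemma~\ref{lem:point} and deduce the theorem.

\begin{proposition}\label{prop:double}
Assume that $F$ has the form~\eqref{eq:normal} and that no plane contains $N$. Then $U$ contains a torus.
\end{proposition}

\begin{proof}
We work on the chart $z=1$ and regard $f,h$ as polynomials in $x,y$. In the coordinates $x$, $y$, and $w:=t+f$, we have
\[
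F=w^2-\Delta,\qquad \Delta:=f^2-h.
\]
As $B$ is reduced, $\Delta\neq0$. Write $\Delta=g^2c$ with $g,c\in\cc[x,y]$ and $c$ square-free. Up to finitely many points, the singular locus of $B$ in this chart is $\{w=g=0\}$. Since $N$ is not contained in the plane $\{z=0\}$, the polynomial $g$ is not constant. On $D(g)$ we may use $v:=w/g$ as a coordinate in place of $w$. Then $F=g^2(v^2-c)$, so
\begin{equation}\label{eq:open}
U\supseteq D(gF)\simeq D\bigl(g\,(v^2-c)\bigr)\subset\af^3_{x,y,v}.
\end{equation}

\medskip
\noindent\textit{Case 1:} The cubic form in~\eqref{eq:normal} satisfies $f(x,y,0)=0$.
\medskip

On our chart $\deg f\leq2$, so $\deg\Delta\leq4$. If $\deg g=1$, then $\deg c\leq2$ and Lemma~\ref{lem:quadrics}(1) applies to~\eqref{eq:open}. If $\deg g=2$, then $c$ is a constant, which we may take to be $1$. In this case $F=(w-g)(w+g)$, and Lemma~\ref{lem:quadrics}(2) applies to $D(F)$ with the variable $w$.

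\medskip
\noindent\textit{Case 2:} The cubic form in~\eqref{eq:normal} satisfies $f(x,y,0)=y^3$.
\medskip

The homogeneous part of top degree of $\Delta$ is $y^6$. After rescaling, those of $g$ and $c$ are therefore $y^d$ and $y^{6-2d}$, for some $d\in\{1,2,3\}$.

If $d=1$, then $g=y-\alpha$ with $\alpha\in\cc$. On the plane $\{z=0\}$ we have $\partial_tF=2y^3$, so the singular points of $B$ on that plane satisfy $y=z=0$. Thus $N$ lies in the plane $\{y=\alpha z\}$, contrary to the hypothesis.

If $d=2$, then $g$ and $v^2-c$ have degree two, with quadratic parts $y^2$ and $v^2-y^2$. So Lemma~\ref{lem:quadrics}(2) applies to~\eqref{eq:open} with the variable $x$.

If $d=3$, then $c=1$ and $h=(f-g)(f+g)$. Since $\deg h\leq4$ and $\deg(f+g)=3$, we get $\deg(f-g)\leq1$. Hence, the factor $w-g=t+f-g$ of $F$ defines a plane $H$, and $B=H+C$ for a cubic surface $C$. As $N\not\subset H$, the surface $C$ is singular along a curve. This curve meets $H$, and a point of intersection is a triple point of $B$. We conclude by Proposition~\ref{prop:triple}.
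\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the coregularity is zero, some point of $\pp^3$ is a log canonical center of $(\pp^3,B)$. By Lemma~\ref{lem:point}, either Proposition~\ref{prop:triple} or Proposition~\ref{prop:double} applies. So $U$ contains a torus, and the pair is of cluster type by Lemma~\ref{lem:volume}(2).
\end{proof}

\section{Examples and questions}\label{sec:examples}

In this section, we write down the torus for two quartics, keeping the notation of Section~\ref{sec:double}. In both examples, $\Omega$ is a constant multiple of $\Omega_0$ in the torus coordinates we give. This confirms that the pairs are log canonical of coregularity zero.

\begin{example}
The quartic defined by
\[
F=(tz-xy)^2-2(xz-y^2)(ty-x^2)
\]
is singular along a twisted cubic, which is the longest case of~\cite[Theorem~6.1]{AFM24}. It has the form~\eqref{eq:normal} with $f=y^3-2xyz$. On the chart $z=1$ we find $\Delta=(y^2-x)^2(y^2-2x)$, so
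\[
g=y^2-x,\qquad v=\frac{t+y^3-2xy}{y^2-x},\qquad \frac{F}{g^2}=(v+iy)(v-iy)-2g.
\]
The functions $g$, $v+iy$, and $F/g^2$ are the coordinates of a torus in $U$.
\end{example}

\begin{example}
Case 1 of Proposition~\ref{prop:double} only requires that $N$ is not contained in the particular plane $\{z=0\}$. So it also applies to some quartics whose nodal locus is a plane curve. Consider
\[
F=(tz+x^2-y^2)^2-4x^2(x^2-y^2+z^2),
\]
which is singular along a conic. Up to exchanging $y$ and $z$, this is~\cite[Example~7.1]{AFM24}, which is left undecided there. We have
\[
g=2x,\qquad v=\frac{t+x^2-y^2}{2x},\qquad \frac{F}{g^2}=(v+iy)(v-iy)-x^2-1.
\]
Again, $g$, $v+iy$, and $F/g^2$ are the coordinates of a torus in $U$. So the pair is of cluster type, in agreement with~\cite[Theorem~1.7]{MO26}.
\end{example}

When $N$ is a plane curve, the pair may or may not be of cluster type, and~\cite{MO26} decides this family by family. The last example suggests looking for a uniform statement.

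\begin{question}
For pairs of coregularity zero with $F$ as in~\eqref{eq:normal}, can the classification of~\cite{MO26} be expressed as a single condition on the polynomial $\Delta$?
\end{question}

\end{document}
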